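\documentclass[10pt]{article}
\usepackage[left=28mm,right=28mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\rdd}{\text{-}\mathrm{domdim}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bW}{\mathbb{W}}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{thmintroduction}{Theorem}
\theoremstyle{definition}
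\newtheorem{Def}[Theorem]{Definition}

\title{On quasi-hereditary covers and Ringel duality\\ for the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we extend Cruz's construction of quasi-hereditary covers by Ringel duality from $q$-Schur algebras to rational $q$-Schur algebras and to symplectic and orthogonal Schur algebras. In quantum characteristic at least three we decide, for every rank and every degree, whether the Ringel dual covers the centraliser algebra of tensor space. We bound the quality of these covers from below, and we show that the bound is exact outside an explicit set of ranks. For the rational and the symplectic Schur algebras this set has at most five elements.

For ordinary $q$-Schur algebras we determine all commutative Noetherian ground rings over which the construction gives a cover. This removes the regularity assumption from Cruz's theorem and corrects it at $q=-1$.
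\end{abstract}

\section{Introduction}

Quasi-hereditary covers, introduced by Rouquier \cite{Ro}, allow an algebra to be studied through a highest weight category. Their quality is the range of degrees in which the Schur functor preserves extensions between standard modules. The model is the $q$-Schur algebra $S_q(n,d)$ with $n\geq d$, which covers the Iwahori-Hecke algebra. In quantum characteristic $\ell$ this cover is $(\ell-3)$-faithful \cite{HN,FK,FM}.

Cruz found a general source of covers in \cite{Cr}. Let $A$ be a split quasi-hereditary algebra over a field with a simple preserving duality, and let $Q$ be a summand of a characteristic tilting module $T$. If the relative dominant dimension
\[
\delta=Q\rdd_A\,T
\]
is at least two, then the Ringel dual $R(A)$ is a $(\delta-2)$-faithful cover of $\End_A(Q)^{op}$, and this degree is optimal. For $A=S_q(n,d)$ and $Q=V^{\otimes d}$ he proved that $\delta\geq \ell-1$ for all $n$ and $d$. The resulting theorem \cite[Theorem 8.1.5]{Cr} states that, over any regular ring, $R(S_q(n,d))$ covers the image of the Hecke algebra on tensor space. Cruz and Erdmann computed $\delta$ for $S_q(2,d)$ and for $S(p,2p)$ in \cite{CE1,CE2}.

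\paragraph*{Motivation to consider the other classical groups}
Schur--Weyl duality also holds for mixed, symplectic and orthogonal tensor space, where the centraliser is a quotient of a quantised walled Brauer algebra or of a Brauer algebra \cite{DDS,DDH,DH}. Tensor space is again a tilting module. Hu and Xiao \cite{HX} showed that a faithful tilting module has a double centraliser property in the presence of a duality. By \cite{CE1} this amounts to $\delta\geq 1$, which is one less than what is needed for a cover. The symplectic Schur functor was studied in large rank by Donkin and Tange \cite{DT}. For Brauer algebras themselves, Hemmer--Nakano type results and Schur algebras were obtained from permutation modules in \cite{HP,HK}. We address the following questions.
\begin{enumerate}[(1)]
\item \emph{For which classical groups, ranks and degrees is the Ringel dual of the Schur algebra a cover of the centraliser algebra of tensor space?}
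\item \emph{Is the quality of this cover always at least $\ell-3$? If not, what is it?}
\end{enumerate}

\paragraph*{Contributions and main results}
Let $k$ be an algebraically closed field, $u\in k^\times$ and $q=u^{-2}$. Let $\ell$ be the least positive integer with $1+q+\dots+q^{\ell-1}=0$, and put $\ell=\infty$ if there is none. Let $n,d\geq 1$. We consider three cases, in which $V$ is the natural module of $G$.
\begin{itemize}[leftmargin=12mm]
\item[(GL)] $G$ is quantum $GL_n$ and $Q=V^{\otimes r}\otimes (V^*)^{\otimes s}$, where $r\geq s\geq 0$ and $d=r+s$.
\item[(Sp)] $G=Sp_{2n}$ and $Q=V^{\otimes d}$.
\item[(O)] $G=O_n$ and $Q=V^{\otimes d}$.
\end{itemize}
In the last two cases we assume $u=1$ and $\operatorname{char}k\neq 2$, and we put $r=d$ and $s=\lfloor d/2\rfloor$. Let $A$ be the Schur algebra, that is, the subalgebra of $\End_k(Q)$ through which $G$ acts. Let $T$ be a characteristic tilting $A$-module and $B=\End_A(Q)^{op}$. The setting of \cite[Theorem 8.1.5]{Cr} is (GL) with $s=0$.

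For $\ell\geq 3$, Question (1) has the following complete answer.

\begin{thmintroduction}[Theorem \ref{cover}]
Assume that $\ell\geq 3$. Put $\varepsilon=0$ if $d=2\ell$. If $d\neq 2\ell$, put $\varepsilon=1$ when $G$ is symplectic or $s=\ell$ or $d=2\ell+2$, and put $\varepsilon=2$ otherwise. Then $(R(A),\Hom_A(T,Q))$ is a quasi-hereditary cover of $B$ if and only if
\[
s<\ell\qquad\text{or}\qquad n<2\ell+\varepsilon .
\]
Such a cover is $0$-faithful, except when $d=2s=2$ and $\ell\mid n$.
\end{thmintroduction}

The answer to the first part of Question (2) is negative. Three new obstructions appear. Let $c$ be the least of those among the following numbers whose conditions hold, and put $c=\infty$ if there are none:
\begin{equation}\label{c}
\begin{array}{rll}
\text{(i)}&\ell-1,&\text{if } n\geq \ell \text{ and } r\geq \ell;\\
\text{(ii)}&3,&\text{if } n\geq \ell,\ r>\ell,\ s\geq 1 \text{ and } d\geq n+2;\\
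\text{(iii)}&\max\{1,\,2\ell+1-n\},&\text{if } n\geq \ell \text{ and } s\geq \ell;\\
\text{(iv)}&s,&\text{if } d=2s \text{ and } \ell\mid n.
\end{array}
\end{equation}

\begin{thmintroduction}[Theorems \ref{lower} and \ref{exact}]
In all cases $\delta\geq c$. Equality holds if $n<\ell$ or $n\geq 2\ell+2$. In the cases (GL) and (Sp), equality holds whenever $n\notin\{\ell,\ell+1,2\ell-1,2\ell,2\ell+1\}$.
\end{thmintroduction}

For example, take symplectic groups in characteristic $11$. For $n=15$ the cover is exactly $8$-faithful when $11\leq d\leq 16$ and exactly $1$-faithful when $d\geq 17$. For $n=25$ it is exactly $8$-faithful when $11\leq d\leq 21$, and the Ringel dual is not a cover when $d\geq 22$.

Finally, we return to $q$-Schur algebras over a ground ring.

\begin{thmintroduction}[Theorem \ref{hecke}]
Let $R$ be any commutative Noetherian ring, $u\in R^\times$, $q=u^{-2}$ and $A=S_{R,q}(n,d)$. Then $(R(A),\Hom_A(T,V^{\otimes d}))$ is a cover of $\End_A(V^{\otimes d})^{op}$ if and only if $n\leq 2$, or $d\leq n$, or $1+q$ is not a zero divisor in $R$.
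\end{thmintroduction}

In particular, \cite[Theorem 8.1.5]{Cr}, as stated in the arXiv version, fails over fields with $q=-1$ when $3\leq n<d$. Its proof specialises a cover from a Laurent polynomial ring to a residue field, and this step does not preserve the cover property. The results of \cite{Cr} that we use do not depend on that step.

We do not determine $\delta$ in the ranks excluded from the second theorem. There the inequality can be strict, as the case $n=\ell=2$ shows \cite{CE1}. We also do not settle Question (1) in full for $\ell=2$ and $s>0$.

\paragraph*{Organisation}
Section \ref{prel} realises $R(A)$, by skew Howe duality, as a truncation of a generalised Schur algebra of a second group. Section \ref{par} reduces extensions over $R(A)$ to extensions between polynomial modules of a Levi subgroup. Section \ref{dom} computes the relative dominant dimension, and Section \ref{app} decides when we have a cover.

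\section{Preliminaries}\label{prel}

We work over $k$ until Subsection \ref{heckesec}. We use the following standard results on reductive groups and quantum general linear groups: Kempf's vanishing theorem, the tensor identity, Steinberg's tensor product theorem, the stability of good and Weyl filtrations under tensor products and under restriction to Levi subgroups, and the fact that truncation to a saturated set of weights preserves $\Ext$. See \cite{Ja,Do1,Do2}.

\subsection{Covers and relative dominant dimension}

Let $e$ be an idempotent of an algebra $C$. The pair $(C,Ce)$ is a \textbf{cover} of $eCe$ if the Schur functor $Y\mapsto eY$ is fully faithful on projective modules. If $C$ is quasi-hereditary, a cover is \textbf{$i$-faithful} if this functor preserves $\Ext^j$ between modules in $\cF(\Delta)$ for $0\leq j\leq i$. For a cover, every projective module $Y$ satisfies $Y\simeq\Hom_{eCe}(eC,eY)$. Hence
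\begin{equation}\label{extcover}
\Ext^1_C(X,Y)=0\quad\text{if $eX=0$ and $Y$ is projective.}
\end{equation}

The \textbf{relative dominant dimension} $Q\rdd_A\,X$ is the supremum of all $m$ for which there is an exact sequence $0\to X\to Q^1\to\dots\to Q^m$, with $Q^i\in\add Q$, that stays exact under $\Hom_A(-,Q)$.

\begin{Prop}\label{cruz}
Let $A$ be quasi-hereditary with a simple preserving duality and let $Q\in\add T$.
\begin{enumerate}[(a)]
\item For $m\geq 2$, we have $Q\rdd_A\,T\geq m$ if and only if $(R(A),\Hom_A(T,Q))$ is an $(m-2)$-faithful cover.
\item If $0\to X_1\to X\to X_2\to 0$ is exact and stays exact under $\Hom_A(-,Q)$, then $Q\rdd_A\,X_1\geq\min\{Q\rdd_A\,X,\ 1+Q\rdd_A\,X_2\}$.
\item $Q\rdd_A\,T$ is the least $i$ such that $\Ext^i_{R(A)}(L,Y)\neq 0$ for some $Y\in\cF(\Delta)$ and some simple module $L$ killed by the Schur functor.
\end{enumerate}
\end{Prop}
\begin{proof}
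For (a) and (b), see \cite[Corollary 5.3.4 and Subsection 3.1]{Cr}. Dualising \cite[Proposition 6.1.1]{Cr} gives (c) with $Y$ a characteristic tilting $R(A)$-module. Every $Y\in\cF(\Delta)$ has a finite coresolution by tilting modules, so (c) follows.
\end{proof}

\subsection{Skew Howe duality}

Put $N=d+2$. We attach to $G$ a group $H$ with a maximal Levi subgroup $M$, both quantised in the case (GL). Let $\theta$ be the simple root of $H$ which is not a root of $M$, and let $\chi$ be the corresponding fundamental weight. We label weights by vectors $\alpha\in\mathbb{Z}^N$, or by pairs $\alpha=(\beta;\gamma)$ of such vectors in the case (GL):
\[
\begin{array}{c|c|c|c|c|c}
&H&M&\text{weight labelled by }\alpha&h(\alpha)&\zeta\\ \hline
\text{(GL)}&GL_{2N}&GL_N\times GL_N&(n-\beta_N,\dots,n-\beta_1,\gamma_1,\dots,\gamma_N)&n-\beta_1-\gamma_1&(1;1)\\
\text{(Sp)}&Sp_{2N}&GL_N&(n-\alpha_N,\dots,n-\alpha_1)&n-\alpha_1&(2)\\
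\text{(O)}&Spin_{2N}&\text{double cover of }GL_N&(\frac n2-\alpha_N,\dots,\frac n2-\alpha_1)&n-\alpha_1-\alpha_2&(1,1)
\end{array}
\]
Here $h(\alpha)$ is the pairing with $\theta^\vee$, and the Chevalley generator $F_\theta$ adds $\zeta$ to the label. The \textbf{degree} $|\alpha|$ is the sum of all entries. Pairs of partitions are also called partitions. The \textbf{width} $w(\alpha)$ is $n-h(\alpha^+)$, where $\alpha^+$ is the decreasing rearrangement of $\alpha$. So a partition is dominant for $H$ exactly when its width is at most $n$. The width of a module is the largest width of its weights.

For $\alpha\geq 0$ put $\Lambda^\alpha=\bigotimes_i\Lambda^{\alpha_i}V$, or $\Lambda^\alpha=\bigotimes_i\Lambda^{\beta_i}V^*\otimes\bigotimes_i\Lambda^{\gamma_i}V$ in the case (GL). Let $\bW=\bigoplus_\alpha\Lambda^\alpha$, where the sum is over $|\alpha|\equiv d \pmod 2$, respectively over $|\gamma|-|\beta|=r-s$.

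\begin{Theorem}[Skew Howe duality]
There is an action of $H$ on $\bW$ with weight spaces $\Lambda^\alpha$, such that $G$ and $H$ generate each other's centralisers. The algebra $\sS$ generated by $H$ is the generalised Schur algebra of the saturated set of dominant weights of $\bW$, and $\bW$ is a characteristic tilting $\sS$-module.
\end{Theorem}
\begin{proof}
For (Sp) and (O) see \cite{AR}. For (GL) see \cite[4.1, 4.2]{Do2} and \cite{Br}, and use $\Lambda^{n-b}V\simeq\Lambda^bV^*\otimes\det$.
\end{proof}

From now on a degree $j$ belongs to $\{d,d-2,\dots,d-2s\}$. Let $e_j\in\sS$ be the projection onto the weights of degree at most $j$. Put $C_j=e_j\sS e_j$ and $C=C_d$. By \cite[Theorem 2.2.4]{Cr}, $C_j$ is quasi-hereditary. Its simple and standard modules are the truncations of those of $\sS$, and we write them as $L(\alpha)$ and $\Delta(\alpha)$. In general we denote a module and its truncations by the same letter. Contravariant duality is denoted by $(-)^\circ$, and we use it to identify $C$ with $C^{op}$.

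By the same theorem, $T=e_d\bW$ is a characteristic tilting $C$-module and $G$ generates $\End_C(T)$. Each $\Lambda^\alpha\subset T$ is a quotient of $Q$, so $\End_C(T)=A$. Thus $T$ is a characteristic tilting $A$-module and $C=R(A)$. Let $\omega_j$ be the partition of degree $j$ with entries in $\{0,1\}$ that is a weight of $\bW$, and put $Q_j=\Lambda^{\omega_j}$. Then $Q\simeq Q_d$, and the Schur functor takes the weight space of $\omega_d$.

\subsection{Polynomial modules}

Let $P$ be the parabolic subgroup of $H$ generated by $M$ and the positive Borel subgroup. Its unipotent radical lowers degrees, so every $C_j$-module is a $P$-module. We always twist this action by $-n\chi$. With respect to our labels, $C_j$-modules then become polynomial $M$-modules. All polynomial modules below have degree at most $d$.

\begin{Def}
A polynomial module is \textbf{torsion} if none of its weights has all entries in $\{0,1\}$. For a bounded complex $Y$ of polynomial $M$-modules, $\dep Y$ is the least $i$ such that $\Ext^i_M(X,Y)\neq 0$ for some torsion module $X$. We define $\dep_nY$ in the same way, using only torsion modules of width at most $n$.
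\end{Def}

Invariants of this kind were studied by Touz\'e \cite{To}. The tensor product of a torsion module with any polynomial module is torsion. We need the following known facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=12mm]
\item Write $\alpha=\alpha^0+\ell\alpha^1$ with $\alpha^0$ $\ell$-restricted. Then $L_M(\alpha)\simeq L_M(\alpha^0)\otimes L_M(\ell\alpha^1)$, and all weights of the second factor are divisible by $\ell$. The module $L_M(\alpha)$ is torsion if and only if $\alpha^1\neq 0$. See \cite{Do2}.
\item If $Y$ has a Weyl filtration, then $\dep Y\geq\ell-1$. This is the bound on dominant dimension of \cite{FK,FM}, combined with the K\"unneth formula.
\item $\Ext^*(X,Y_1\otimes Y_2)\simeq\Ext^*(X^\oplus,Y_1\boxtimes Y_2)$, and dually. Here $X^\oplus$ is obtained by inflating from $GL_N$ to $GL_{2N}$ and restricting to $GL_N\times GL_N$. See \cite{FS,BDK}.
\item For $GL_N$ in degree $\ell$, the only simple torsion module is $L(\ell)$. The group $\Ext^i(L(\ell-a,1^a),\nabla(\lambda))$ is $k$ if $\lambda=(\ell-a-i,1^{a+i})$ and is zero otherwise. This follows from the resolution of $L(\ell-a,1^a)$ by hook Weyl modules.
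\end{enumerate}

\begin{Lemma}\label{tensor}
$\dep_n(Y_1\otimes Y_2)\geq\min\{\dep_nY_1,\dep_nY_2\}$ for all polynomial modules $Y_1,Y_2$.
\end{Lemma}
\begin{proof}
Let $X$ be torsion of width at most $n$, and let $X_1\boxtimes X_2$ be a composition factor of $X^\oplus$. Then both $X_i$ have width at most $n$, and one of them is torsion. Apply (P3) and the K\"unneth formula.
\end{proof}

\begin{Lemma}\label{narrow}
Let $X,X'$ be polynomial $GL_N$-modules. If all entries of all weights of $X$ are at most $\ell-2$ and $X'$ is torsion, then $\Ext^i(X,X')=0=\Ext^i(X',X)$ for $i\leq 1$.
\end{Lemma}
\begin{proof}
We may assume that both are modules over $S=S_q(N,a)$ with $a\geq\ell$. Let $\xi$ be the idempotent of weight $(1^a)$, let $\mathcal H=\xi S\xi$ be the Hecke algebra, and put $\tilde X=S\xi\otimes_{\mathcal H}\xi X$. The weight space $\tilde X_\alpha$ is the space of coinvariants of $\xi X$ for the parabolic subalgebra $\mathcal H_\alpha$.

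The counit $\tilde X\to X$ has torsion kernel and cokernel. By (P1), it is bijective on all weights whose entries are less than $\ell$. So the coinvariants for $(\ell-1,1,\dots,1)$ vanish, and hence $\tilde X_\alpha=0$ whenever $\alpha$ has an entry at least $\ell-1$. Therefore $\tilde X\simeq X$. Thus $X$ has a presentation by modules in $\add S\xi$, which gives the first equality. The second is dual.
\end{proof}

\section{Extensions over the Ringel dual via a parabolic subgroup}\label{par}

\subsection{The coordinate ring of the unipotent radical}

Put $\cO=\Ind_M^Pk=\bigoplus_{a\geq 0}\cO_a$, where $\cO_a$ is a polynomial $M$-module of degree $2a$. Put $\cO_+=\cO/k$ and $Z=\cO_1=L_M(\zeta)$. In degrees at most $2m$, the module $\cO$ agrees with the costandard $H$-module of highest weight $m\chi$, twisted by $-m\chi$. So $\cO_a$ has a good filtration, and its character is that of $S^aZ$. By the Cauchy and Littlewood formulas, the factors are $\nabla(\lambda)\boxtimes\nabla(\lambda)$ in the case (GL) and $\nabla(2\lambda)$ in the case (Sp), where $\lambda\vdash a$. In the cases (Sp) and (O) we have $\cO_a=S^aZ$. In all cases $\cO_a$ is a tilting module for $a<\ell$.

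\begin{Lemma}\label{depthO}
$\dep_n\cO_a\geq\min\{2,2\ell-n\}$ for all $a\leq s$. In the case (GL) with $s\geq\ell$, also $\dep_n\cO_\ell\geq 2\ell-n$.
\end{Lemma}
\begin{proof}
We may assume $n<2\ell$. Let $X$ be a simple torsion module of width at most $n$.

In the case (GL) write $X=L(\beta)\boxtimes L(\gamma)$ with, say, $L(\gamma)$ torsion. Then $\beta_1\leq n-\ell$. If $\Ext^*(L(\beta),\nabla(\lambda))\neq 0$, then $\lambda\leq\beta$, so the weights of $\nabla(\lambda)$ have entries at most $n-\ell$. Hence $\Hom(L(\gamma),\nabla(\lambda))=0$. If $n\leq 2\ell-2$, then $\Ext^1(L(\gamma),\nabla(\lambda))=0$ by Lemma \ref{narrow}. If $a=\ell$, then $\Ext^i(L(\gamma),\nabla(\lambda))=0$ for $i<2\ell-n$ by (P4). The K\"unneth formula gives both claims.

In the cases (Sp) and (O), write $(-)^{(1)}$ for the Frobenius twist. We first show that, for $b\geq 1$,
\begin{equation}\label{twist}
\dep_n(S^bZ)^{(1)}\geq\min\{2,2\ell-n\},\qquad \dep_n(\Gamma^bZ)^{(1)}\geq 1 .
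\end{equation}
Write $X=X_0\otimes X_1^{(1)}$ with $X_0$ restricted. Then $X_1$ has width one and $X_0$ has width at most $n-\ell$. If $X_0\neq k$, then $X$ is not a composition factor of a Frobenius twist. If moreover $n\leq 2\ell-2$, then $\Ext^1(X,-)$ vanishes on Frobenius twists by (P3) and Lemma \ref{narrow}.

If $X_0=k$, then $X_1$ has degree $2b$ and width one. So we are in the case (Sp) and $X_1=\Delta(1^{2b})$. The factor $\nabla(1^{2b})$ does not occur in the good filtrations of $S^bZ$ and of $Z^{\otimes b}\supset\Gamma^bZ$. An extension of Frobenius twists is a Frobenius twist, so (\ref{twist}) follows.

Let $\bar S^a$ be the image of $S^aZ\to\Gamma^aZ$. The module $S^aZ$ is filtered by the modules $(S^bZ)^{(1)}\otimes\bar S^{a-\ell b}$ with $b\geq 0$. Dually, $\Gamma^aZ/\bar S^a$ is filtered by the modules $(\Gamma^bZ)^{(1)}\otimes\bar S^{a-\ell b}$ with $b\geq 1$. By (P2) we have $\dep\Gamma^aZ\geq 2$, and so $\dep\bar S^a\geq 1$ for all $a$. Lemma \ref{tensor} and (\ref{twist}) give $\dep_n(\Gamma^aZ/\bar S^a)\geq 1$, and hence $\dep_n\bar S^a\geq 2$. Applying them once more, to the filtration of $S^aZ$, completes the proof.
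\end{proof}

\subsection{Adding one degree at a time}

Let $\cM_j$ be the category of polynomial $M$-modules of degree $j$, with $|\gamma|-|\beta|=r-s$ in the case (GL). Let $\cD_j$ be the subcategory of modules of width at most $n$. It is defined by a saturated set, so $D^b(\cD_j)\to D^b(\cM_j)$ is fully faithful.

Put $\bar C_j=C_j/C_je_{j-2}C_j$. By the triangular decomposition, $\bar C_j$ is generated by the action of $M$. Its standard modules are the $\Delta_M(\alpha)\in\cD_j$. Comparing dimensions, we see that its module category is $\cD_j$.

A $C_j$-module $Y$ has the resolution $\cO\otimes\cO_+^{\otimes\bullet}\otimes Y$ by $P$-modules induced from $M$. Taking invariants of the unipotent radical gives the cobar complex
\[
Y\longrightarrow\cO_+\otimes Y\longrightarrow\cO_+^{\otimes 2}\otimes Y\longrightarrow\cdots
\]
of $M$-modules, with $Y$ in cohomological degree zero. Let $K_j(Y)$ be its part of degree $j$. It is bounded, it is exact in $Y$, and it involves only the $\cO_a$ with $a\leq s$. By Frobenius reciprocity,
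\[
\Ext^*_P(X,Y)\simeq\Ext^*_M(X,K_j(Y)),\qquad X\in\cM_j .
\]
The module $\Hh^0K_j(Y)$ is the largest submodule of $Y$ concentrated in degree $j$. If $z\in Z$ has weight $\zeta$, then the component of the first differential in $z\otimes Y$ is $E_\theta$, up to a nonzero scalar on each weight space.

\begin{Prop}\label{layers}
Let $Y$ be a $C_j$-module.
\begin{enumerate}[(a)]
\item There is a triangle $K'_j(Y)\to K_j(Y)\to K''_j(Y)\to$ in $D^b(\cM_j)$ with the following properties. The cohomology of $K'_j(Y)$ lies in $\cD_j$ and in non-negative degrees, $\Hh^0K'_j(Y)=\Hh^0K_j(Y)$, and $\Ext_M^*(X,K''_j(Y))=0$ for $X\in\cD_j$. If $j\leq n+1$, then $K''_j(Y)=0$.
\item For $X\in\cD_j$ we have $\Ext^*_{C_j}(X,Y)\simeq\Ext^*_M(X,K_j(Y))\simeq\Ext^*_P(X,Y)$.
\item For a simple $C_j$-module $L$ there is a long exact sequence
\[
\cdots\to\Ext^i_M(K_j(L)^\circ,K'_j(Y))\to\Ext^i_{C_j}(L,Y)\to\Ext^i_{C_{j-2}}(L,Y)\to\cdots .
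\]
\end{enumerate}
\end{Prop}
\begin{proof}
Write $Y=e_j\tilde Y$ for an $\sS$-module $\tilde Y$, and let $\alpha$ be a partition of degree $j$. The degree $j$ part of the cobar complex only involves degrees at most $j$. By Kempf's theorem, and because derived induction from the Borel subgroup vanishes on weights with $h=-1$,
\begin{equation}\label{kempf}
\Ext^*_M(\Delta_M(\alpha),K_j(Y))\simeq\Ext^*_P(\Delta_M(\alpha),\tilde Y)\simeq
\begin{cases}\Ext^*_H(\Delta(\alpha),\tilde Y),&h(\alpha)\geq 0,\\ 0,&h(\alpha)=-1.\end{cases}
\end{equation}

An injective $C_j$-module $I$ is the truncation of an injective $\sS$-module, and $\Hh^0K_j(I)$ is injective in $\cD_j$. By (\ref{kempf}), the map $\Hh^0K_j(I)\to K_j(I)$ induces an isomorphism on $\Ext_M^*(X,-)$ for all standard modules $X$ of $\cD_j$. Hence it does so for all $X\in\cD_j$.

Take a finite injective resolution $Y\to I^\bullet$ and put $K'_j(Y)=\Hh^0K_j(I^\bullet)=\RHom_{C_j}(\bar C_j,Y)$. This complex maps to $K_j(I^\bullet)\simeq K_j(Y)$, and we obtain (b) and the triangle in (a). If $j\leq n+1$, then all partitions of degree $j$ have $h\geq -1$. By (\ref{kempf}), the cone is then orthogonal to all standard modules of $\cM_j$, so it vanishes.

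The ideal $C_je_{j-2}C_j$ belongs to a heredity chain. The associated recollement gives a triangle
\[
\RHom_{\bar C_j}(\bar C_j\otimes^{\mathbf L}_{C_j}L,\,K'_j(Y))\to\RHom_{C_j}(L,Y)\to\RHom_{C_{j-2}}(L,Y)\to .
\]
As $L$ is self-dual, $\bar C_j\otimes^{\mathbf L}_{C_j}L\simeq K'_j(L)^\circ$. By the dual of (a), we may replace this complex by $K_j(L)^\circ$ and compute over $M$. This proves (c).
\end{proof}

\section{Relative dominant dimension with respect to tensor space}\label{dom}

Put $Q'=\bigoplus_jQ_j$ and $\delta'=Q'\rdd_A\,T$. The modules killed by the Schur functor of $Q'$ are exactly the torsion $C$-modules. Every weight of $L(\alpha)$ is a weight of $L_M(\alpha)$ plus a non-negative vector. So $L(\alpha)$ is torsion if and only if $L_M(\alpha)$ is.

\subsection{Lower bounds}

\begin{Lemma}\label{trivial}
If $d=2s$ and $\ell\mid n$, then $\delta\geq\min\{\delta',s\}$. Otherwise $\delta=\delta'$.
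\end{Lemma}
\begin{proof}
The coevaluation sequence $0\to k\to V\otimes V^*\to\Omega\to 0$ splits after tensoring with $V$ or $V^*$. So $Q_j\in\add Q$ for $j>0$. The summand $Q_0=k$ occurs only if $d=2s$, and the sequence itself splits if $\ell\nmid n$. This proves the second claim.

For the first claim we use the Amitsur complex. For $0\leq i<s$, the sequence
\[
0\to\Omega^{\otimes i}\to\Omega^{\otimes i}\otimes V\otimes V^*\to\Omega^{\otimes(i+1)}\to 0
\]
has its middle term in $\add Q$. It splits after tensoring with $Q^*$, so it stays exact under $\Hom_G(-,Q)$. Hence $Q\rdd_A\,Q'\geq s$. Now apply Proposition \ref{cruz}(b) along the $\add Q'$-coresolutions of $T$ that define $\delta'$.
\end{proof}

\begin{Theorem}\label{lower}
In all three cases, and for all $n$ and $d$, we have $\delta\geq c$.
\end{Theorem}
\begin{proof}
Define $c'$ in the same way as $c$, using only (i)--(iii) of (\ref{c}). By Lemma \ref{trivial} and Proposition \ref{cruz}(c), it suffices to prove that $\Ext^i_C(L,Y)=0$ for $i<c'$, where $L$ is simple torsion and $Y$ is standard. By (P1), such an $L$ exists only if $n\geq\ell$ and $r\geq\ell$. So $c'\leq\ell-1$. Note that if $s<\ell$, then all terms of $K_j(Y)$ have Weyl filtrations, and so $\dep K_j(Y)\geq\ell-1$.

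\emph{Case 1: $s=0$ or $r=\ell$.} Then $L$ is concentrated in degree $d$, and $\Ext_C^*(L,Y)\simeq\Ext_M^*(L,K_d(Y))$. If $s<\ell$ we are done. Otherwise we are in the case (GL) with $r=s=\ell$. The terms of $K_d(Y)$ then have Weyl filtrations, apart from copies of $\cO_\ell$ in cohomological degree one. Lemma \ref{depthO} gives $\dep_nK_d(Y)\geq c'$.

In the remaining cases we use Proposition \ref{layers}(c). The complex $K_j(L)^\circ$ consists of torsion modules in non-positive degrees, and its $\Hh^0$ lies in $\cD_j$. So it suffices to prove that, for all $j$,
\begin{equation}\label{goal}
\dep_nK'_j(Y)\geq c'\qquad\text{and}\qquad\dep K'_j(Y)\geq c'-1 .
\end{equation}

\emph{Case 2: $s<\ell$ and $d\leq n+1$.} Then $K'_j(Y)\simeq K_j(Y)$, and (\ref{goal}) holds.

\emph{Case 3: all other parameters.} Either (ii) applies, or $s\geq\ell$ and $n\geq d-1\geq 2\ell-1$. In both situations $c'\leq 3$. By (P2) and Lemma \ref{depthO}, we have $\dep_n\cO_a\geq c'-1$ for $a\leq s$. By Lemma \ref{tensor}, every term of $K_j(Y)$ has $\dep_n\geq c'-1$. The term $Y_j$ in cohomological degree zero has $\dep\geq c'$. Hence $\dep_nK'_j(Y)=\dep_nK_j(Y)\geq c'$.

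It remains to show that $\Ext^i_M(X,K'_j(Y))=0$ for $i<c'-1$, where $X=L_M(\kappa)$ is torsion and $h(\kappa)<0$. Since $X\notin\cD_j$, it has no nonzero map to any cohomology module of $K'_j(Y)$. This settles $i=0$.

Let $i=1$. Then $c'=3$, so $\ell\geq 4$, and $s<\ell$ or $n\leq 2\ell-2$. Put $Y'=\Hh^0K_j(Y)$. We have
\[
\Ext^1_M(X,K'_j(Y))\simeq\Ext^1_M(X,Y')\simeq\Hom_M(X,Y_j/Y').
\]
If $s<\ell$, then $Y_j/Y'$ embeds in a module with a Weyl filtration, so this group vanishes.

Let $n\leq 2\ell-2$, and suppose that $X\subset Y_j/Y'$. The component $Y_j/Y'\to Z\otimes Y_{j-2}$ of the differential kills $X$ by (P2). So $E_\theta$ kills a nonzero vector of $Y_\kappa$. Over the rank one subgroup of $\theta$, the untruncated standard module is filtered by Weyl modules of highest weights $m\leq n$. In such a module $EF^{(b)}v=[m-b+1]_uF^{(b-1)}v$. On the negative weights we have $m/2<b\leq m$, and so $0<m-b+1<\ell$. Hence $E_\theta$ is injective on $Y_\kappa$, a contradiction.
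\end{proof}

\subsection{Upper bounds}

We now construct extensions that realise the numbers in (\ref{c}).

\begin{Prop}\label{one}
Let $s\geq\ell$, $\kappa=\omega_{d-2\ell}$ and $n\geq 2\ell+w(\kappa)$. If $Y\in\cF(\Delta)$ and $\Hom_C(\Delta(\kappa),Y)\neq 0$, then $\Ext^1_C(L(\kappa+\ell\zeta),Y)\neq 0$. There is a projective module $Y$ with this property.
\end{Prop}
\begin{proof}
The module $X=L(\kappa+\ell\zeta)=L_M(\ell\zeta)\otimes L_M(\kappa)$ is torsion and lies in $\cD_d$. Twist the simple $H$-module of highest weight $\ell\chi$ by $-\ell\chi$, and let $\mathcal E$ be its part of degree at most $2\ell$. This is a $P$-module. By Steinberg's theorem, it equals $k\oplus L_M(\ell\zeta)$ over $M$, and $E_\theta^{(\ell)}$ maps the second summand onto the first.

The simple module $\Delta_M(\kappa)=L_M(\kappa)$ generates $\Delta(\kappa)$, so it embeds in $Y$ as a $P$-module. Push out $0\to L_M(\kappa)\to\mathcal E\otimes L_M(\kappa)\to X\to 0$ along this embedding. By (P2), the new extension has exactly one splitting over $M$. Its image is not stable under $E_\theta^{(\ell)}$. So $\Ext^1_P(X,Y)\neq 0$, and Proposition \ref{layers}(b) applies.

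Finally, $\Delta(\kappa)=\Hom_A(T,\nabla_A(\lambda))$ for some $\lambda$. The top of $\nabla_A(\lambda)$ is isomorphic to the socle of $\Delta_A(\lambda)\subset T$. Hence $\Hom_C(\Delta(\kappa),C)\simeq\Hom_A(\nabla_A(\lambda),T)\neq 0$.
\end{proof}

\begin{Prop}\label{three}
In the cases (GL) and (Sp), assume that $\ell\geq 4$, $n\geq\ell+2$, $r>\ell$, $s\geq 1$ and $d\geq n+2$. Then $\delta\leq 3$.
\end{Prop}
\begin{proof}
We choose a partition $\alpha$ of degree $d-2$ and width $n$. In the case (Sp) take $\alpha=(n,1^{d-2-n})$. In the case (GL) take $\beta=(n-g,1^{s-1-n+g})$ and $\gamma=(g,1^{r-1-g})$, where $g=n$ if $s=1$ and $g=\min\{r-1,n-1\}$ otherwise. By (P1), $L=L(\alpha)$ is torsion. Put $Y=\Delta(\alpha)$. We show that $\Ext^3_C(L,Y)\neq 0$.

For a subquotient $W$ of $Y$, the complex $K_d(W)$ is $W_d\to Z\otimes W_{d-2}$. Denote its cokernel by $\Hh(W)$.

Let $Y'$ be the radical of $Y$. We claim that $\Hh(Y')\in\cD_d$. The weight spaces of $\Delta_M(\alpha)$ with $h=0$ form the Weyl module obtained by removing the first row of each hook. This is an exterior power or an outer product of two, so it is simple. Hence all weights of $Y'_{d-2}$ have $h\geq 1$. It follows that the weight vectors of $Z\otimes Y'_{d-2}$ with $h<0$ are the vectors $z\otimes x$, where $x$ has $h=1$. For such $x$ we have $E_\theta x=0$, and so $E_\theta F_\theta x=x$. Thus $z\otimes x$ is a boundary, which proves the claim. Consequently $\Hh(Y)\simeq\Hh(L)$ in the quotient category $\cM_d/\cD_d$.

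Put $X=\Hh(L)^\circ$. This is a torsion module. Consider the composite
\[
X\hookrightarrow(Z\otimes L_M(\alpha))^\circ\simeq Z\otimes L_M(\alpha)\twoheadrightarrow\Hh(L).
\]
As $h(\alpha)=0$, we have $L_{\alpha+\zeta}=0$. So the composite is nonzero on the weight $\alpha+\zeta$, which has width $n+2$. It is therefore nonzero in $\cM_d/\cD_d$. By Proposition \ref{layers}(a),
\[
\Ext^1_M(X,K''_d(Y))\simeq\Hom_{D^b(\cM_d/\cD_d)}(X,K_d(Y)[1])\simeq\Hom_{\cM_d/\cD_d}(X,\Hh(Y))\neq 0 .
\]
The terms of $K_d(Y)$ have Weyl filtrations, so $\Ext^1_M(X,K_d(Y))=0$. Hence $\Ext^2_M(X,K'_d(Y))\neq 0$.

Since $L$ is simple, $\Hh^0K_d(L)=0$, and so $K_d(L)^\circ\simeq X[1]$. By (P2), we have $\Ext^2_{C_{d-2}}(L,Y)=\Ext^2_M(L_M(\alpha),\Delta_M(\alpha))=0$. Proposition \ref{layers}(c) now embeds $\Ext^2_M(X,K'_d(Y))$ in $\Ext^3_C(L,Y)$.
\end{proof}

\begin{Lemma}\label{easy}
The following assertions hold.
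\begin{enumerate}[(a)]
\item If $n\geq\ell+2$ and $r\geq\ell$, then $\delta\leq\ell-1$.
\item In the case (GL), if $r=s=\ell$ and $\ell+2\leq n\leq 2\ell$, then $\delta\leq 2\ell+1-n$.
\item If $d=2s\leq n$, $s<\ell$ and $\ell\mid n$, then $\delta\leq s$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Take $X=L(\ell)\otimes L(1^{r-\ell})$ and $Y=\Delta(1^r)$. In the case (GL), take the outer product of each with $L(1^s)$. Both modules lie in $\cD_d$, and $\Ext^{\ell-1}_M(X,Y)\neq 0$ by (P3) and (P4).

(b) Put $m=2\ell-n\leq\ell-2$, $X=L(\ell-m,1^m)\boxtimes L(\ell)$ and $Y=\Delta(0)$. By (P4), the factors of the good filtration of $\cO_\ell$ contribute to $\Ext^*_M(X,\cO_\ell)$ in the degrees $m,m+2,\dots$. So $\Ext^m_M(X,\cO_\ell)\neq 0$. In the spectral sequence with $E_1^{ab}=\Ext^b_M(X,K_d(Y)^a)$, all nonzero terms with $b\leq\ell-2$ have $a=1$. Hence $E_1^{1m}$ survives, and $\Ext^{m+1}_C(X,Y)\neq 0$.

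(c) The simple $H$-module with label $0$ has highest weight $n\chi$. So it is a Frobenius twist, and its labels are divisible by $\ell$. As $s<\ell$, the $C$-module $L(0)$ is $k$ in degree zero, and the Schur functor kills it. Since $s<\ell$, there is a tilting module $Y\in\cM_d=\cD_d$ with the character of $\Lambda^sZ$. By Proposition \ref{layers}(c), $\Ext^*_C(L(0),Y)\simeq\Ext^*_M(K_d(k)^\circ,Y)$.

The complex $K_d(k)$ consists of tilting modules in degrees $1,\dots,s$, so these groups vanish above degree $s$. We have $\sum_i(-\ch\cO_+)^i=(\ch\cO)^{-1}=\sum_a(-1)^a\ch\Lambda^aZ$. Hence their Euler characteristic is $(-1)^s\dim\End_M(Y)\neq 0$.
\end{proof}

\begin{Theorem}\label{exact}
We have $\delta=c$ if $n<\ell$ or $n\geq 2\ell+2$. In the cases (GL) and (Sp) the same holds if $\ell+2\leq n\leq 2\ell-2$.
\end{Theorem}
\begin{proof}
By Theorem \ref{lower}, it suffices to show that $\delta$ is at most each of the numbers in (\ref{c}) that applies. If $n<\ell$, none applies.

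Let $n\geq 2\ell+2$. For (i) use Lemma \ref{easy}(a), and for (iii) use Proposition \ref{one}. For (iv) use Lemma \ref{easy}(c) if $s<\ell$, and (iii) otherwise. In the case (O), the condition in (ii) implies the condition in (iii), so $\delta=1$. In the other cases, (ii) follows from Proposition \ref{three} if $\ell\geq 4$, and from (i) if $\ell<4$.

Let $\ell+2\leq n\leq 2\ell-2$. Then (iv) does not apply, and (i) and (ii) follow as before. The number in (iii) is at least $3$. If (iii) applies and $r>\ell$, then (ii) applies as well. If $r=s=\ell$, use Lemma \ref{easy}(b).
\end{proof}

\section{Applications}\label{app}

\subsection{Covers of quotients of Brauer and walled Brauer algebras}

Let $\varepsilon$ be as in the introduction. For $s\geq\ell$ we have $\varepsilon=w(\omega_{d-2\ell})$, with one exception: if $d=2s=2\ell+2$ in the cases (GL) and (O), then $\varepsilon=1$ while $w(\omega_2)=2$. The next lemma treats the two ranks not decided by Section \ref{dom}.

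\begin{Lemma}\label{border}
If $\ell\geq 3$, $s\geq\ell$ and $2\ell\leq n<2\ell+\varepsilon$, then $\delta'\geq 2$.
\end{Lemma}
\begin{proof}
By (P2) we have $\delta'\geq 1$. Suppose that $0\to Y\to W\to L(\alpha)\to 0$ does not split, where $Y$ is standard and $L(\alpha)$ is torsion. By (P2), $W=Y\oplus W'$ over $M$, where $W'$ is the largest torsion submodule. The opposite unipotent radical adds non-negative vectors to weights, so it preserves $W'$. The map $W'\to Z\otimes W\to Z\otimes Y$ vanishes by (P2), so $E_\theta$ also preserves $W'$. In particular, $E_\theta$ kills the part $L_M(\alpha)\subset W'$ of lowest degree.

Let $v\in L_M(\alpha)$ be a highest weight vector. Then $E_\theta^{(a)}v=0$ for $0<a<\ell$. The same holds for $a>\ell$, because $w(\alpha)\leq 2\ell+1$ and so $\alpha-a\zeta$ has a negative entry. If $E_\theta^{(\ell)}v$ were zero, then $v$ would generate a complement of $Y$. So $y=E_\theta^{(\ell)}v$ is a nonzero element of $Y$. In particular, $m=h(\alpha)\leq n-2\ell\leq 1$.

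We claim that $d\leq|\alpha|+2m$. Otherwise $F_\theta^{(m+1)}v$ has degree at most $d$, and it is zero because it is zero in $L(\alpha)$. As $m+1<\ell$, the commutation formula gives $F_\theta^{(m+1)}y=E_\theta^{(\ell)}F_\theta^{(m+1)}v=0$. But the weight $m+2\ell\geq n-1$ of $y$ for the rank one subgroup of $\theta$ is maximal in its parity class. So $y$ generates a Weyl module for that subgroup inside the untruncated standard module, and $F_\theta^{(m+1)}y\neq 0$. This proves the claim.

Write $\alpha=\alpha^0+\ell\alpha^1$ as in (P1). We show that $\alpha^1=\zeta$. Let $\phi\colon L_M(\alpha)\to Y$ be the action of $E_\theta^{(\ell)}$. It commutes with the generators $F_i$ of $M$. By the Serre relations, $E_\theta^{(\ell)}E_i$ is a scalar multiple of $E_iE_\theta^{(\ell)}$ plus a left multiple of $E_\theta^{(\ell-1)}$. So $\ker\phi$ is stable under all $E_i$ and $F_i$. Under these operators $v$ generates a simple module, namely a copy of $L_M(\alpha^0)$ with weights shifted by $\ell\alpha^1$. Hence $\phi$ is injective on it. As $N=d+2$, the lowest weight of $L_M(\alpha^0)$ vanishes on the support of $\zeta$. Therefore $\alpha^1\geq\zeta$ entrywise. Since $w(\alpha)<3\ell$, the vectors $\alpha^1$ and $\zeta$ agree on the support of $\zeta$.

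Let $M'\subset M$ be the product of general linear groups on the other coordinates. It commutes with $\phi$. So the simple $M'$-module generated by $v$ embeds in $Y$. By (P2) for $M'$, its highest weight is restricted. Thus $\alpha^1=\zeta$.

Now $w(\alpha^0)+m=n-2\ell\leq 1$, and so $\alpha^0=\omega_{|\alpha|-2\ell}$. If $|\alpha|=d$, then $\varepsilon\leq w(\alpha^0)\leq n-2\ell$. Otherwise $m=1$, $\alpha^0=0$, $d=2\ell+2$ and $n=2\ell+1=2\ell+\varepsilon$. Both alternatives contradict the hypothesis.
\end{proof}

\begin{Theorem}\label{cover}
Assume that $\ell\geq 3$. Then $(R(A),\Hom_A(T,Q))$ is a cover of $B$ if and only if $s<\ell$ or $n<2\ell+\varepsilon$. Such a cover is $0$-faithful, except when $d=2s=2$ and $\ell\mid n$.
\end{Theorem}
\begin{proof}
Suppose first that $d=2s=2$ and $\ell\mid n$. Then $\add T=\add(Q\oplus k)$, and $B$ is $k[x]/(x^2)$ or $k\times k[x]/(x^2)$. The Ringel dual is Morita equivalent to the Auslander algebra of $B$, so it is a cover. It is not $0$-faithful by Lemma \ref{easy}(c).

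In all other cases with $s<\ell$ or $n<2\ell+\varepsilon$, we have $\delta\geq 2$ by Theorem \ref{lower} and Lemmas \ref{border} and \ref{trivial}. Proposition \ref{cruz}(a) then gives a $0$-faithful cover.

Conversely, let $s\geq\ell$ and $n\geq 2\ell+\varepsilon$. If $n\geq 2\ell+w(\omega_{d-2\ell})$, then (\ref{extcover}) fails by Proposition \ref{one}. Otherwise $d=2s=2\ell+2$ and $n=2\ell+1$. Take $L=L(\ell\zeta)$ and the projective module $Y=\Delta(0)$. Proposition \ref{one} in degree $2\ell$ gives $\Ext^1_{C_{d-2}}(L,Y)\neq 0$. The complex $K_d(L)$ is an injection $L_d\to Z\otimes L_M(\ell\zeta)$. Its target is simple by (P1), and $L_d\neq 0$ because $h(\ell\zeta)=1$. So $K_d(L)$ is acyclic. By Proposition \ref{layers}(c) we get $\Ext^1_C(L,Y)\neq 0$, and (\ref{extcover}) fails again.
\end{proof}

\subsection{Covers of quotients of Iwahori-Hecke algebras}\label{heckesec}

We now take $A=S_q(n,d)$ and $Q=V^{\otimes d}$.

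\begin{Prop}\label{minusone}
Over a field, $(R(A),\Hom_A(T,Q))$ fails to be a cover if and only if $1+q=0$ and $3\leq n<d$.
\end{Prop}
\begin{proof}
We may extend the field. If $\ell\geq 3$ we have a cover by Theorem \ref{cover}. If $d\leq n$ we have the usual cover of the Hecke algebra, by Ringel self-duality \cite[4.1]{Do2}. The case $n=1$ is trivial, and for $n=2<d$ we have $\delta\geq 2$ by \cite{CE1}.

Let $\ell=2$ and $3\leq n<d$. The squares of the basis vectors span a submodule $V^{(1)}\subset S^2V$ with quotient $\Lambda^2V$. So there is a surjection
\[
g\colon X=S^2V\otimes S^{d-2}V\longrightarrow X'=\Lambda^2V\otimes S^{d-2}V
\]
between modules with good filtrations, whose kernel is $V^{(1)}\otimes S^{d-2}V$.

Put $F=\Hom_A(Q,-)$. We claim that $Fg$ is an isomorphism. In rank $d$ this holds, because $F$ takes the weight space of $(1^d)$. Truncation from rank $d$ to rank $n$ induces surjections on $FX$ and on $FX'$ by \cite[Theorem 2.2.4]{Cr}. The costandard factors of $X$ and $X'$ have at most three rows, so the dimensions do not change. This proves the claim.

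Suppose that we have a cover, so that $F$ is fully faithful on $\add T$. Presentations by tilting modules then show that $\Hom_A(-,T)\simeq\Hom_B(F-,FT)$ on $\cF(\nabla)$. Hence every map $X\to T$ factors through $g$. But every monomial of degree $d>n$ is divisible by a square. So the multiplication $X\to S^dV$ maps $\ker g$ onto $S^dV$. As in the proof of Proposition \ref{one}, there is a nonzero map $S^dV=\nabla(d)\to T$. The composite $X\to T$ does not kill $\ker g$, a contradiction.
\end{proof}

\begin{Theorem}\label{hecke}
Let $R$ be a commutative Noetherian ring, $u\in R^\times$, $q=u^{-2}$ and $A=S_{R,q}(n,d)$. Then $(R(A),\Hom_A(T,V^{\otimes d}))$ is a cover of $B=\End_A(V^{\otimes d})^{op}$ if and only if $n\leq 2$, or $d\leq n$, or $1+q$ is not a zero divisor in $R$.
\end{Theorem}
\begin{proof}
We may assume that $V^{\otimes d}$ is a summand of $T$, and write the pair as $(C,Ce)$. Its formation commutes with base change, and $C$ is finitely generated and projective over $R$ \cite[Subsection 2.2]{Cr}. Consider the complex of finitely generated projective $R$-modules
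\[
C\xrightarrow{\ \iota\ }\End_R(eC)\xrightarrow{\ \partial\ }\Hom_R(B\otimes_ReC,eC),
\]
where $\iota$ is right multiplication and $(\partial f)(b\otimes x)=f(bx)-bf(x)$. Over every residue field, projective modules have no nonzero torsion submodules by (P2), so $\iota$ becomes injective. Hence $\iota$ is split injective, and its cokernel $U$ is projective over $R$. Therefore the pair is a cover if and only if $\partial$ is injective on $U$. The same criterion holds over every residue field.

A map between finitely generated projective $R$-modules is injective if and only if it is injective over the residue field of every associated prime of $R$. Indeed, an associated prime of its kernel is associated to $R$, and over a local ring of depth zero an injection between free modules of finite rank splits. Finally, $1+q$ lies in an associated prime exactly when it is a zero divisor. The result now follows from Proposition \ref{minusone}.
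\end{proof}

\end{document}
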